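\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}\newcommand{\DD}{\mathbb D}
\newcommand{\Ima}{\operatorname{Im}}\newcommand{\Hess}{\operatorname{Hess}}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\scshape Wandering domains and undecidability\\ for Newton's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a polynomial system in two variables, with integer coefficients, whose Newton map has wandering domains alongside the basin of a simple root. For this one system, it is undecidable whether Newton's method converges from a given rational starting point.

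In one variable, we show that no algorithm can tell whether the Newton map of an exponential polynomial $\sum(\alpha_kz\cos kz+\beta_k\sin kz)$ with integer coefficients has a wandering domain, or whether the basins of its roots are dense. Both results come from realizing Conway's generalized Collatz maps on the Fatou components of a Newton map.
\end{abstract}

\section{Introduction}

Let $F$ be an entire function and $N_F(z)=z-F(z)/F'(z)$ its Newton map. The finite fixed points of $N_F$ are the roots of $F$, and they are attracting. The \emph{Fatou set} is the largest open set on which the iterates are defined and normal, and the \emph{Julia set} $\mathcal J$ is its complement. A component of the Fatou set is a \emph{wandering domain} if its forward images lie in pairwise distinct components. It is then an open set of initial guesses from which the method neither finds a root nor reaches any periodic component.

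If $F$ is a polynomial there are no wandering domains, by Sullivan's theorem \cite{Sul}. The same holds for several classes of transcendental functions \cite{Ber,BT,BFJK2}, and wandering domains with bounded orbit have recently been excluded for all meromorphic maps of the plane \cite{DPU,PRW,Ye}. In the other direction, Newton maps of zero-free functions can have wandering domains \cite{BR}, and Florido and Fagella \cite{FF} showed that these can coexist with the basins of roots. Their Newton maps are \emph{projectable}: they commute with $z\mapsto z+1$ and descend to maps with finitely many singular values, whose periodic components can be lifted by Herman's method. For $F(z)=e^{\lambda z}\sin\pi z$ there is one free critical orbit, and they use it to draw an atlas of parameters with wandering domains.

This leaves two basic questions. Can wandering domains obstruct Newton's method for \emph{polynomial} equations, once there is more than one unknown? And can such an atlas be extended to elementary functions whose Newton maps are not projectable? We answer the first question positively and the second, in the algorithmic sense, negatively.

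For a polynomial map $G:\CC^2\to\CC^2$, the Newton map is $N=\mathrm{id}-(DG)^{-1}G$. Its Fatou set consists of the points with a neighborhood on which all iterates are holomorphic maps to $\mathbb P^2$ and form a normal family. We say that $z$ lies in a wandering domain if the points $N^t(z)$, $t\ge0$, lie in pairwise distinct Fatou components. Our systems are gradients, so the result also applies to Newton's method in optimization.

\begin{main}[Polynomial systems]\label{A}
There are a polynomial $f\in\ZZ[x,y]$, with a non-degenerate local minimum at the origin, and an integer $a$, such that Newton's method for $\nabla f=0$ has the following properties. Each of the points
\[
z_n=\Big(a+\frac1{n+1},\ a+\frac12\Big),\qquad n\ge1,
\]
lies in the Fatou set, and either
\begin{enumerate}
\item[(i)] the orbit of $z_n$ converges to the origin, or
\item[(ii)] $z_n$ lies in a wandering domain, and its orbit is bounded and does not converge.
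\end{enumerate}
No algorithm decides from $n$ which alternative holds. In particular, both occur infinitely often.
\end{main}

By Sullivan's theorem, two variables is the least possible for (ii). Wandering domains of polynomial maps of $\CC^2$ were first found by Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} by parabolic implosion, and then by Berger and Biebler \cite{BB} near homoclinic tangencies. Our mechanism is different, and we know of no earlier example for a Newton map of a polynomial system. See \cite{HP,DL} for the dynamics of such maps; the conjecture of \cite{DL} that there are no wandering domains assumes that all roots are real, which we do not impose. Convergence of Newton's method is known to be undecidable in the model of exact real arithmetic \cite[Ch.~2]{BCSS}, because basins have fractal boundaries. Theorem \ref{A} concerns Turing machines and rational starting points, and each starting point has a neighborhood on which the outcome is the same.

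For the second question we consider the exponential polynomials
\begin{equation}\label{class}
F(z)=\sum_{k=1}^d\big(\alpha_k\,z\cos kz+\beta_k\sin kz\big),\qquad \alpha_k,\beta_k\in\ZZ .
\end{equation}
If all $\alpha_k$ vanish, $N_F$ is projectable after rescaling. Allowing the factor $z$ is enough to make the existence of wandering domains undecidable.

\begin{main}[No computable atlas]\label{B}
There is an algorithm that assigns to each Turing machine $\mathsf M$ a function $F$ of the form \eqref{class} for which the following are equivalent:
\begin{enumerate}
\item[(i)] $\mathsf M$ halts on every input;
\item[(ii)] $N_F$ has no wandering domains;
\item[(iii)] the basins of the roots of $F$ are dense in $\CC$.
\end{enumerate}
Hence the set of coefficient vectors satisfying (ii) is not recursively enumerable, and neither is its complement. The same holds for (iii).
\end{main}

For instance, the $3n+1$ conjecture is equivalent to the absence of wandering domains for a single function \eqref{class}. Both theorems rest on the following maps of the integers, which go back to Conway \cite{Con}.

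\begin{definition}[Conway maps]
Let $P\ge2$ be an integer. For $n\in\ZZ$, let $r_n$ be either $\infty$ or a rational number $\ge2$ with $r_nn\in\ZZ$. Assume that $r_n$ depends only on $\gcd(n,P)$ and that $r_0=\infty$. The \emph{Conway map} of modulus $P$ is $T(n)=r_nn$, with $T(n)=\infty$ if $r_n=\infty$. An integer is \emph{mortal} if its orbit reaches $\infty$, and \emph{immortal} otherwise.
\end{definition}

Interpolating such maps analytically is an old idea. Koiran and Moore \cite{KM} used it to simulate Turing machines by elementary functions, and simulations with error correction appear in \cite{GCB}. Letherman, Schleicher and Wood \cite{LSW} interpolated the $3n+1$ map by entire functions with the integers in the Fatou set, so that a divergent orbit would give a wandering domain. We borrow their device of making the integers critical points. For Theorem \ref{B} we must also prove the converse, that there are no \emph{other} wandering domains, and this requires control of every singular value. For Theorem \ref{A} no periodic function is available. We store integers instead as the times an orbit spends near parabolic cycles.

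\medskip
\noindent\textbf{Outline of the paper.} In \S\ref{s2} we encode Turing machines by Conway maps. In \S\ref{s3} we realize every Conway map by a polynomial system (Theorem \ref{poly}) and deduce Theorem \ref{A}. In \S\ref{s4} we realize Conway maps with large multipliers by exponential polynomials, determine the whole Fatou set (Theorem \ref{exp}), and deduce Theorem \ref{B}. The last two sections are independent of each other.

\section{Conway maps}\label{s2}

The next lemma is a version of theorems of Conway \cite{Con} and of Kurtz and Simon \cite{KS}. We include a proof because we need a particular normal form.

\begin{lemma}[Encoding]\label{code}
From a Turing machine $\mathsf M$ and an integer $R\ge1$ one can compute a Conway map $T$ with $r_n\ge RP$ for all $n$, and positive integers $b,\ell$, such that:
\begin{enumerate}
\item[(i)] $b\ell^x$ is mortal if and only if $\mathsf M$ halts on the input $x\ge0$;
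\item[(ii)] all integers are mortal if and only if $\mathsf M$ halts on every input.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{counter machine} has finitely many states and finitely many registers holding non-negative integers. In each non-halting state it either adds $1$ to a register, or tests a register and subtracts $1$ if it is positive. The next state depends on the current state and the outcome of the test.

The predicate ``$\mathsf M$ halts on $x$ within $t$ steps'' is primitive recursive. It is therefore computed by a loop program \cite{MR}, that is, a program built from assignments by concatenation and bounded loops. Translate this program into a counter machine $\Pi$ that begins by clearing its auxiliary registers and ends with $x$ and $t$ restored. Give each loop a private register that only decreases while the loop runs. By induction on the nesting of loops, $\Pi$ terminates when started in \emph{any} state with \emph{any} register contents.

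Let $\Pi'$ run $\Pi$, halt if the answer is yes, and otherwise increase $t$ and start again. From its initial state $q_0$, with any register contents, $\Pi'$ halts if and only if $\mathsf M$ halts on $x$. From any other state it halts or reaches $q_0$.

Assign distinct odd primes $p_q$ to the states and $\ell_i$ to the registers of $\Pi'$, and let $P$ be their product. Suppose that $n$ is divisible by exactly one state prime $p_q$, with $q$ non-halting. Read $n$ as the configuration with state $q$ whose $i$th register holds the exponent of $\ell_i$ in $n$. If the next step moves to $q'$ and adds $e\in\{-1,0,1\}$ to register $i$, put $r_n=2^K\ell_i^{\,e}p_{q'}/p_q$. For all other $n$ put $r_n=\infty$. This depends only on $\gcd(n,P)$, and for large $K$ it defines a Conway map with $r_n\ge RP$.

Since $p_{q'}$ divides $T(n)$, an immortal orbit describes an infinite run of $\Pi'$. Conversely, the orbit of $p_q\prod\ell_i^{e_i}$ follows the run from the corresponding configuration exactly. This gives (ii), and also (i) with $b=p_{q_0}$ and $\ell$ the prime of the register $x$.
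\end{proof}

\section{Polynomial systems and Proof of Thm.~\ref{A}}\label{s3}

\begin{theorem}[Realization by a gradient system]\label{poly}
For every Conway map $T$ there are $f\in\ZZ[x,y]$, with a non-degenerate local minimum at the origin, and $a\in\ZZ$, such that all the points $z_n$ lie in the Fatou set of the Newton map of $\nabla f$. Alternative (i) of Theorem \ref{A} holds if $n$ is mortal, and alternative (ii) holds if $n$ is immortal.
\end{theorem}

We compute $T$ with two counters, stored as the reciprocals of the distances of $x$ and $y$ to certain base points. A counter that reaches $1$ is reset, which erases its error. The main point is to keep the error accumulated between resets small, however large the counters are.

\subsection{A machine with two counters}

Let $\mathcal R$ consist of $2$ and the finite numbers $r_n$, and put $Q=\ZZ/2\times\mathcal R\times\ZZ/P$. We call the three entries of $p\in Q$ its \emph{color}, \emph{label} and \emph{clock}, and we write $p^+$ for the result of advancing the clock by $1$. Note that $p^+\ne p$.

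A \emph{position} is either the symbol $*$ or a pair $(p,u)$ with $p\in Q$ and $u\in\{1\}\cup[2,\infty)$. We call $u$ its \emph{counter}. A \emph{configuration} is an ordered pair of positions. The rules of the machine are as follows, where $u,v\ge2$.
\begin{enumerate}
\item[(1)] $(p,u;q,v)\mapsto(p^+,u-1;q^+,v+1)$ if $p$ and $q$ have the same color.
\item[(2)] $(p,u;q,v)\mapsto(p^+,u+r;q^+,v-1)$ otherwise, where $r$ is the label of $p$.
\item[(3)] Let $j$ be the clock of $q$. If $r_j<\infty$, then $(p,1;q,v)\mapsto(p',2;q^+,v-1)$, where $p'$ has the color opposite to $p$, label $r_j$ and clock $0$. If $r_j=\infty$, then $(p,1;q,v)\mapsto(*;q^+,v-1)$.
\item[(4)] $(p,u;q,1)\mapsto(p^+,u-1;q',2)$, where $q'$ has the color opposite to $q$, label $2$ and clock $0$.
\item[(5)] $(*;q,v)\mapsto(*;q^+,v-1)$, and $(*;q,1)\mapsto(*;*)\mapsto(*;*)$.
\end{enumerate}

For $n\ge1$, an \emph{$n$-configuration} is one of the form $(p,n+1;q,2)$, where $p$ and $q$ have the same color and $q$ has clock $0$. From it, $n$ steps of type (1) lead to counters $(1,n+2)$, with second clock $n \bmod P$. If $r_n<\infty$, step (3) gives counters $(2,n+1)$, then $n$ steps of type (2) give $(2+r_nn,1)$, and step (4) gives a $T(n)$-configuration. If $r_n=\infty$, steps (3) and (5) lead to $(*;*)$. We call a maximal block of steps of type (1), of type (2), or of the first kind in (5) a \emph{phase}.

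Choose distinct non-zero multiples of $4$, denoted by $x_p$ for $p\in Q$, and put $x_*=0$. Represent the position $(p,u)$ by the point $x_p+1/u$, and $*$ by $0$. Let $\rho=1/(10\max\mathcal R)$. The \emph{pieces} are the pairwise disjoint compact convex sets
\[
K_p=\{x:\operatorname{dist}(x-x_p,[0,\tfrac12])\le\rho\}\quad(p\in Q\cup\{*\}),\qquad
K'_p=\{x:|x-x_p-1|\le\rho\}\quad(p\in Q).
\]
The rule that applies to a configuration depends only on the product $D\times D'$ of pieces containing it. On that product the rule is given by a map
\[
M(x,y)=\big(m_{DD'}(x),\,\tilde m_{DD'}(y)\big),
\]
and each factor $m$ has one of the following forms:
\begin{enumerate}
\item[(a)] on $K_p$ with $p\in Q$, $\ m(x_p+X)=x_{p^+}+X/(1+\alpha X)$ with $\alpha\in\{\pm1\}\cup\mathcal R$; this adds $\alpha$ to the counter $1/X$;
\item[(b)] on $K'_p$, $m$ is a constant, either $0$ or $x_{p'}+\frac12$ with $p'\ne p$;
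\item[(c)] on $K_*$, $m=0$.
\end{enumerate}
On products where no rule applies, we define $M$ using $\alpha=1$ in (a) and the constant $0$ in (b) and (c). By the choice of $\rho$ and the spacing of the base points, in cases (a) and (b) the map $m$ is holomorphic and has no fixed point near its piece.

\subsection{The Newton map}

\begin{lemma}[Approximation]\label{approx}
For every $\varepsilon>0$ there is $f\in\QQ[x,y]$, equal to $(x^2+y^2)/2$ up to terms of degree at least $6$, such that the Newton map $N=(N_1,N_2)$ of $\nabla f$ is holomorphic near each product $D\times D'$ of pieces and satisfies the following there.
\begin{enumerate}
\item[(i)] If $D=K'_p$, then $|N_1-m_{DD'}|\le\varepsilon$.
\item[(ii)] If $D=K_*$, then $|N_1|\le\varepsilon|x|$.
\item[(iii)] If $D=K_p$ with $p\in Q$, write $x=x_p+1/u$ and $N_1=x_{p^+}+1/u'$. Then $|u'-u-\alpha|\le\varepsilon$. If moreover $D'=K_q$ with $q\in Q\cup\{*\}$, then
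\[
|u'-u-\alpha|\le\varepsilon\big(|x-x_p|^2+|y-x_q|^2\big).
\]
\end{enumerate}
The same holds with the two variables exchanged.
\end{lemma}

\begin{proof}
\emph{Step 1: $M$ is locally a Newton map.} For $m=m_{DD'}$ we solve $\varphi'=(x-m(x))\varphi''$ near $D$. In case (c) take $\varphi=x^2/2$. In cases (a) and (b) take $\varphi'=\exp\int dx/(x-m(x))$, normalized by $\varphi=0$ and $\varphi'=1$ at $x_p$, respectively at $x_p+1$. Call the solution $\varphi_{DD'}$, and define $\psi_{DD'}$ near $D'$ from $\tilde m_{DD'}$ in the same way. Their second derivatives do not vanish, and $M$ is the Newton map of the gradient of
\[
f_0(x,y)=\varphi_{DD'}(x)+\psi_{DD'}(y)\quad\text{near }D\times D'.
\]
These functions are real on the real line and have rational Taylor coefficients at the base points. In case (a) we have $x-m(x)=x_p-x_{p^+}+O(X^2)$, where $X=x-x_p$. Therefore, for every $p\in Q\cup\{*\}$,
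\begin{equation}\label{jet}
\varphi_{K_pD'}(x)=\tau_p(X)+O(X^4)
\end{equation}
with a polynomial $\tau_p$ that does not depend on $D'$. The same is true of the functions $\psi$.

\emph{Step 2: the polynomial.} Let $g$ be holomorphic near the union of the pieces, real on the real line, and with rational Taylor coefficients at the base points. Write $g=g_0+\omega^6g_1$, where $\omega=\prod_{p\in Q\cup\{*\}}(x-x_p)$ and $g_0\in\QQ[x]$. Apply Runge's theorem to $g_1$, take the real parts of the coefficients and perturb them. This approximates $g$ uniformly, on a fixed neighborhood of the pieces, by rational polynomials that have the same Taylor polynomial of degree $5$ as $g$ at every base point.

In this sense, let $\Phi_{D'}$ approximate the function equal to $\varphi_{DD'}$ near each $D$. Let $\Psi_D$ approximate the function equal to $\psi_{DD'}$ near each $D'$. Let $\chi_D$ approximate the function equal to $1$ near $D$ and to $0$ near the other pieces. By defining one of the $\chi_D$ in terms of the others, we arrange that $\sum_D\chi_D=1$ identically. Put
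\[
f(x,y)=\sum_{D'}\Phi_{D'}(x)\chi_{D'}(y)+\sum_D\chi_D(x)\Psi_D(y),\qquad \Delta=f-f_0 .
\]
As the approximations improve, $\Delta\to0$ uniformly near each $D\times D'$. Moreover, $\Delta$ vanishes to order $6$ at each point $(x_p,x_q)$. Finally, \eqref{jet} and $\sum\chi_D=1$ give $f=\tau_p(X)+\Psi_{K_p}(y)+O(X^4)$. Hence
\begin{equation}\label{line}
\Delta_x\ \text{is divisible by }X^3\text{ near }K_p\times D',\quad\text{for every piece }D'.
\end{equation}

\emph{Step 3: the estimates.} Since $\Hess f_0$ is diagonal and invertible, eventually $\Hess f$ is invertible, $f_{xx}\ne0$, and $N\to M$ uniformly near each product. This gives (i). The definitions of $N$ and $M$ yield
\begin{equation}\label{compare}
(\Hess f)(N-M)=-\nabla\Delta-(\Hess\Delta)(M-\mathrm{id}).
\end{equation}
Let $D=K_p$. By \eqref{line}, both $f_{xy}=\Delta_{xy}$ and the first component of the right side are divisible by $X^2$. The first row of \eqref{compare} then gives $N_1-m_{DD'}=X^2e(x,y)$ with $e$ holomorphic, and $e\to0$ uniformly by the maximum principle. This gives (ii).

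If also $D'=K_q$, the right side of \eqref{compare} vanishes to order $4$ at $(x_p,x_q)$. So $e$ vanishes to order $2$ there, and by Cauchy's estimates $|e|/(|X|^2+|y-x_q|^2)\to0$ uniformly. Now (iii) follows from the identity
\[
u'=u+\alpha-\frac{(1+\alpha X)^2e}{1+X(1+\alpha X)e}.
\]
The argument for the second variable is the same.
\end{proof}

\subsection{Shadowing and wandering}

Put $\eta=\rho/4$ and fix $f$ as in Lemma \ref{approx} with $\varepsilon=\eta/44$. For a configuration $c=(p,u_0;q,v_0)$ let
\[
W(c,\delta)=\{(x_p+1/u,\ x_q+1/v):\ |u-u_0|<\delta,\ |v-v_0|<\delta\}.
\]
This is a bidisk in the \emph{counter coordinates} $(u,v)$.

\begin{lemma}[Shadowing]\label{shadow}
Let $(c_t)_{t\ge0}$ be the run of the machine from an $n$-configuration.
\begin{enumerate}
\item[(i)] If $n$ is mortal, then $N^t\to(0,0)$ uniformly on $W(c_0,\eta)$.
\item[(ii)] If $n$ is immortal and $t\ge s$, then $N^{t-s}$ maps $W(c_s,\eta)$ into $W(c_t,2\eta)$. For each $s$, it maps it into $W(c_t,\eta/2)$ for all large $t$. The orbit of the point representing $c_0$ lies in $W(c_t,\eta)$ at every time $t$.
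\end{enumerate}
\end{lemma}

\begin{proof}
Follow an orbit of $N$ alongside the run. The \emph{error} of a counter is the distance between its values in the orbit and in the run. Let $u_t,v_t$ be the counters of $c_t$. As long as the errors are less than $2\eta$, the orbit lies in the same product of pieces as $c_t$, and its distances to the base points are at most $2/u_t$ and $2/v_t$.

By Lemma \ref{approx}(iii), a step of type (1) or (2) increases each error by at most $4\varepsilon(u_t^{-2}+v_t^{-2})$. During a phase each counter is at least $2$ and moves monotonically in steps of size at least $1$. A whole phase therefore adds at most $8\varepsilon\sum_{k\ge2}k^{-2}<8\varepsilon$. In a step of type (3) or (4), one error increases by at most $\varepsilon$. The other counter is reset to $2$, and by Lemma \ref{approx}(i) its new error is at most $5\varepsilon$, whatever it was before.

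Before its next reset, a counter passes through at most two phases and one reset of the other counter. So its error grows by at most $17\varepsilon$. By induction, errors that start below $\eta$ stay below $\eta+17\varepsilon<2\eta$. After a reset, or if the initial error is zero, they stay below $22\varepsilon=\eta/2$. This proves (ii).

If $n$ is mortal, the same estimates hold until the first position becomes $*$. Then $|x|\le\varepsilon$, and $|x|$ is multiplied by at most $\varepsilon$ at each later step, by Lemma \ref{approx}(ii). So $\sum|x|^2\le1$ over the last phase, and this phase also adds less than $8\varepsilon$ to the error of the second counter. When that counter reaches $1$, the next step gives $|y|\le\varepsilon$. From then on both coordinates decay geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Multiplying $f$ by an integer does not change $N$, so we may clear denominators. Choose $p\in Q$ with clock $0$ and put $a=x_p$. Then $z_n$ represents the $n$-configuration $c_0=(p,n+1;p,2)$. The mortal case is Lemma \ref{shadow}(i).

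Let $n$ be immortal and fix $s\ge0$. By Lemma \ref{shadow}(ii), the iterates are uniformly bounded on $W(c_s,\eta)$. So this bidisk lies in a Fatou component $U_s$, which contains $N^s(z_n)$. The orbit is bounded, and it does not converge because it changes piece at every step.

We claim that all limit functions of the iterates on $U_s$ are constant. Choose times $s=s_0<s_1<\cdots$ such that $N^{s_{k+1}-s_k}$ maps $W(c_{s_k},\eta)$ into $W(c_{s_{k+1}},\eta/2)$. A holomorphic map of $\DD^2$ into $\frac12\DD^2$ contracts the Kobayashi distance of $\DD^2$ by a factor $\frac12$. Hence, for a compact set $L\subset W(c_s,\eta)$, the diameter of $N^{s_k-s}(L)$ in counter coordinates tends to $0$. All iterates are bounded on all the bidisks $W(c_{s_k},\eta)$ by one constant. So Cauchy's estimates in counter coordinates give $\operatorname{diam}N^t(L)\to0$ as $t\to\infty$. The claim follows from the identity theorem.

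Suppose that $U_s=U_{s+j}$ for some $j\ge1$. By the claim and normality,
\[
|N^{t+j}(z_n)-N^t(z_n)|\to0\quad\text{as }t\to\infty .
\]
But at the times $t$ when rule (3) is applied, the first coordinate lies in a piece $K'_p$. At time $t+j$ it lies in a piece $K_{p'}$ once $t$ is large, because the gaps between these times tend to infinity. Distinct pieces are a positive distance apart, which is a contradiction. Thus the components $U_s$ are pairwise distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Apply Lemma \ref{code} to a machine $\mathsf M$ whose halting set is undecidable, and Theorem \ref{poly} to the resulting Conway map. The orbit of $z_{b\ell^x}$ converges if and only if $\mathsf M$ halts on $x$.
\end{proof}

\begin{remark}[Open sets of parameters]
Let $g$ be any polynomial divisible by $\omega(x)^6\omega(y)^6$. If $f$ is chosen with the estimates of Lemma \ref{approx} holding for $\varepsilon/2$, then Step 3 gives them for $f+\lambda g$ and all small $\lambda\in\CC$. So the wandering domains persist on an open set of parameters in each of these families. The proof gives no useful bound on the degree of $f$.
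\end{remark}

\section{Exponential polynomials and Proof of Thm.~\ref{B}}\label{s4}

We use two known facts. First, the Fatou components of the Newton map of an entire function are simply connected \cite{BFJK1}. Second, for a transcendental meromorphic map with at least two poles, prepoles are dense in the Julia set, and the Julia set has empty interior unless it is the whole sphere \cite{Sur}.

\subsection{The function}

Write $s=\sin\pi z$ and $\mu=e^{\pi|\Ima z|}$. Put
\[
B(z)=s^4-\tfrac38=-\tfrac12\cos2\pi z+\tfrac18\cos4\pi z,\qquad
F_0(z)=zB(z)+\frac{\sin2\pi z}{4\pi}-\frac{\sin4\pi z}{32\pi},
\]
so that $F_0'=zB'=4\pi zs^3\cos\pi z$. Let $T$ be a Conway map of modulus $P$. With $\kappa=\cot(\pi z/P)$, define
\[
h(z)=\frac{s^4}{\pi}\Big(\frac{\kappa^3+\kappa}{P^3}+\frac{2\kappa}{3P}\Big),\qquad
a_n=\frac{3}{8(r_n-1)},\qquad A(z)=\sum_{j=0}^{P-1}a_jh(z-j),
\]
where $a_n=0$ if $r_n=\infty$. Finally, let $F=F_0+A$ and $N=N_F$.

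\begin{theorem}[The Fatou set]\label{exp}
There is an absolute constant $R$ such that, if $r_n\ge RP$ for all $n$, then the following hold.
\begin{enumerate}
\item[(i)] Each immortal integer $n$ lies in a wandering domain $U_n$ of $N$. These domains are pairwise distinct, and $N(U_n)\subset U_{T(n)}$.
\item[(ii)] Every Fatou component of $N$ lies in the basin of a root of $F$ or is eventually mapped into one of the $U_n$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Interpolation]\label{interp}
Suppose that $r_n\ge RP$ for all $n$, and put $\varepsilon=1/R\le1$.
\begin{enumerate}
\item[(i)] $F$ is an odd real entire function. For $n\in\ZZ$ we have $F(n)=-3n/8$ and $F'(n)=a_n$. In particular $N(n)=T(n)$ for $n\ne0$.
\item[(ii)] $A$ and $A'$ are $O(\varepsilon\mu^4)$, and $F''=s^2G$, where $G$ is entire and
\begin{equation}\label{G}
G(z)=4\pi^2z\,(1+2\cos2\pi z)+2\pi\sin2\pi z+O(\varepsilon\mu^2).
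\end{equation}
The implied constants are absolute.
\item[(iii)] A non-zero multiple of $w\mapsto F(Pw/2\pi)$ has the form \eqref{class}, with coefficients computable from $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h$ is entire, odd and $P$-periodic. Near $0$ we have
\[
h(z)=\frac{s^4}{\pi}\Big(\frac1{(\pi z)^3}+\frac2{3\pi z}+O(z)\Big)=z+O(z^5),
\]
and $h$ vanishes to order at least $4$ at the integers not divisible by $P$. Hence $A(n+t)=a_nt+O(t^4)$ as $t\to0$. Since $a_{-n}=a_n$, the function $A$ is odd. This gives (i), because $n+3n/(8a_n)=r_nn$.

For $|\Ima z|\ge1$ we have $|\kappa|\le\coth(\pi/P)\le P$, so $|h|\le\mu^4$. By periodicity and the maximum principle, $h=O(\mu^4)$ everywhere. Since $\sum_{j=0}^{P-1}a_j\le\varepsilon$, Cauchy's estimates show that $A$, $A'$ and $A''$ are $O(\varepsilon\mu^4)$. The function $A''/s^2$ is entire and periodic, so the same use of the maximum principle shows that it is $O(\varepsilon\mu^2)$. Differentiating $F_0'$ now gives (ii).

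Put $z=Pw/2\pi$, so that $\kappa=i(e^{iw}+1)/(e^{iw}-1)$. Then $\pi h$ is an odd function of $w$, and is $i$ times a Laurent polynomial in $e^{iw}$ with rational coefficients. So $\pi h=\sum_k\gamma_k\sin kw$ with $\gamma_k\in\QQ$, and
\[
\pi A=\sum_k\gamma_k\Big(\sum_{j=0}^{P-1}a_j\cos\frac{2\pi jk}P\Big)\sin kw .
\]
Since $a_j$ depends only on $\gcd(j,P)$, the inner sum is a rational combination of Ramanujan sums, and hence rational. Also $\pi F_0$ is a rational combination of functions $w\cos kw$ and $\sin kw$. Clearing denominators gives (iii).
\end{proof}

\subsection{Singular values}

Since $N'=FF''/(F')^2$, we must locate the zeros of $G$. The next lemma fixes the constant $R$.

\begin{lemma}[Inflection points]\label{infl}
If $R$ exceeds an absolute constant, then the zeros of $G$ are simple and consist of $0$ and points $\pm c_k$, with $c_k\in(\frac k2,\frac{k+1}2)$ for $k\ge0$. There are roots $\xi_0=0$ and $\xi_k\in(\frac k2,\frac{k+1}2)$, $k\ge1$, of $F$ such that the segment $J_k$ joining $\xi_k$ to $c_k$ is forward invariant under $N$ and lies in the basin of $\xi_k$.
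\end{lemma}

\begin{proof}
For small $\varepsilon$, \eqref{G} shows that $G(\frac14)>0$ and that $G(\frac k2)$ has sign $(-1)^k$ for $k\ge1$. As $G$ is odd, this gives the listed zeros, with $c_0\in(\frac14,\frac12)$. Let $L$ be a large integer. On the boundary of the square $|\operatorname{Re}z|,|\Ima z|\le L$ we have $|1+2\cos2\pi z|\ge\mu^2/2$. By Rouch\'e's theorem, $G$ has as many zeros in the square as $z(1+2\cos2\pi z)$, namely $4L+1$. We have already found that many, so there are no others and all are simple.

Let $k\ge1$, $\sigma=(-1)^k$ and $I=[\frac k2,\frac{k+1}2]$. The value $F_0(\frac j2)$ is $-3j/16$ for even $j$ and $5j/16$ for odd $j$. So for small $\varepsilon$, the function $\sigma F$ is less than $-\frac14$ at the left end of $I$ and greater than $\frac14$ at the right end. At both ends, $F'=A'=O(\varepsilon)$. By the first part, $\sigma F'$ increases on $I$ up to $c_k$ and then decreases. Hence the subset of $I$ where $\sigma F'>0$ is an interval containing $c_k$. On the rest of $I$ we have $F'=O(\varepsilon)$, so $F$ does not vanish there.

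Thus $F$ has a root $\xi_k$ in this interval, and $|F'|$ increases along $J_k$ from $\xi_k$ to $c_k$, with $F'$ of constant sign. For $x\in J_k\setminus\{\xi_k\}$, the mean value theorem gives
\[
0<\frac{F(x)}{(x-\xi_k)F'(x)}\le1 .
\]
So $N(x)$ lies between $\xi_k$ and $x$, and the orbit of $x$ converges monotonically to $\xi_k$. The same argument applies for $k=0$, because $F(0)=F'(0)=0$ and $F''>0$ on $(0,c_0)$.
\end{proof}

From now on $T$ is fixed, and constants may depend on it. Define
\[
E=F^{-1}(0)\cup\bigcup_{k\ge0}(J_k\cup-J_k),\qquad \Sigma=E\cup\ZZ .
\]
The set $\Sigma$ is closed and has connected complement, and $N(\Sigma)\subset\Sigma\cup\{\infty\}$. The set $E$ lies in the basins of the roots and contains no non-zero integer. The map $N$ has a pole at each non-zero multiple of $P$.

\begin{lemma}[Behavior near infinity]\label{infty}
All finite singular values of $N$ lie in $\Sigma$. There is $H>0$ such that every orbit containing no pole visits the strip $S=\{|\Ima z|\le H\}$ infinitely often.
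\end{lemma}

\begin{proof}
A critical point that is not a pole is a zero of $FF''$. It therefore lies in $\Sigma$, and so does its image. By Lemma \ref{interp},
\[
F=zB+O(\mu^4),\qquad F'=zB'+O(\mu^4).
\]
On the boundaries of the squares $|\operatorname{Re}z|,|\Ima z|\le L+\frac14$, with $L$ a large integer, $|B'|$ is comparable to $\mu^4$. So $N(z)=z+O(1)$ there. Every curve tending to $\infty$ crosses all large such boundaries, and hence $N$ has no finite asymptotic value. Finally, $F/F'\to\pm i/(4\pi)$ uniformly as $\Ima z\to\pm\infty$. So outside a suitable strip, $N$ decreases $|\Ima z|$ by at least $1/20$.
\end{proof}

The following expansion argument is standard; compare the main lemma of \cite[\S2]{BFJK2}.

\begin{lemma}[Distance to the Julia set]\label{far}
Let $z$ be a point of the Fatou set whose orbit avoids $\Sigma$. Then the hyperbolic distance in $\CC\setminus\Sigma$ from $N^k(z)$ to $\mathcal J\setminus\Sigma$ tends to infinity.
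\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are universal coverings $\iota_k:\DD\to\CC\setminus\Sigma$ and points $\zeta_k\to\zeta\in\DD$ with $\iota_k(0)=N^k(z)$ and $\iota_k(\zeta_k)\in\mathcal J$. By Lemma \ref{infty} and the invariance of $\Sigma$, there are lifts $g_k:\DD\to\CC\setminus\Sigma$ with $N^k\circ g_k=\iota_k$ and $g_k(0)=z$. By Montel's theorem we may assume that $g_k\to g$. Then $g(0)=z$ and $g(\zeta)\in\mathcal J$, so $g$ is non-constant and $g(\DD)$ contains a prepole. By Hurwitz's theorem, $g_k(\DD)$ contains that prepole for all large $k$. This is impossible, since $N^k$ is defined and finite on $g_k(\DD)$.
\end{proof}

\subsection{The Fatou components}

Far out along the strip, $N$ is close to the projectable Newton map $N_B$. Indeed, as $|m|\to\infty$ through the integers,
\begin{equation}\label{limit}
\frac{F(z+m)}m\to B(z),\qquad N(z+m)-m\to N_B(z),
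\end{equation}
locally uniformly on $\CC$ and on $\CC\setminus\frac12\ZZ$ respectively. The zeros of $B$ are simple, and the real ones form the set $\ZZ\pm x_0$ for some $x_0\in(0,\frac13)$. Put
\[
E_\infty=B^{-1}(0)\cup\big(\ZZ\pm[x_0,\tfrac13]\big).
\]
By \eqref{limit} and \eqref{G}, the sets $E-m$ accumulate only on $E_\infty$. Since $B'$ is positive and increasing on $(0,\frac13]$, the argument of Lemma \ref{infl} shows that $E_\infty$ lies in the basins of the roots of $B$ under $N_B$. Finally, $B'(\frac12)=0$ and $B(\frac12)\neq0$. So by Hurwitz's theorem $N$ has a pole at $m+\frac12+o(1)$.

\begin{proof}[Proof of Theorem \ref{exp}]
(i) Let $r_n<\infty$ and $|t|\le\delta/|n|$, with $\delta$ small. By Lemma \ref{interp},
\[
F(n+t)=O(|n|),\qquad F''(n+t)=O(|n||t|^2),\qquad F'(n+t)=a_n+O(\delta^3).
\]
The $a_n$ take finitely many values, so $|N'(n+t)|\le Cn^2|t|^2$ with $C$ independent of $n$ and of the small number $\delta$. For $\delta$ small enough, it follows that
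\[
|N(n+t)-T(n)|\le C\delta^3/|n|<\delta/|T(n)| .
\]
Along an immortal orbit, each of these disks is therefore mapped into the next. So an immortal integer $n$ lies in a Fatou component $U_n$ on which the iterates tend to $\infty$, and $N(U_n)\subset U_{T(n)}$.

The domain $U_n$ is simply connected and symmetric with respect to the real line, so its intersection with the real line is an interval. By Lemma \ref{infl}, there is a root of $F$ between any two distinct non-zero integers, and $U_n$ contains no root. Hence the $U_n$ are pairwise distinct. Since $|T^k(n)|$ is strictly increasing, they are wandering.

(ii) A non-zero mortal integer is a prepole, so every non-zero integer in the Fatou set is immortal. Suppose that $z$ lies in a Fatou component for which (ii) fails, and put $z_k=N^k(z)$. Then no $z_k$ lies in the basin of a root or in the same Fatou component as an integer. In particular the orbit avoids $\Sigma$, and Lemma \ref{far} applies.

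By Lemma \ref{infty} we can pass to a subsequence lying in $S$, and choose integers $m_k$, such that $z_k-m_k\to w\in\CC$ and either all $m_k=0$ or $|m_k|\to\infty$. Put $E'=E$ in the first case and $E'=E_\infty$ in the second. There are three possibilities.

\emph{Case 1: $w\in E'$.} If $m_k=0$, then $z_k$ lies in the basin of a root for large $k$, since basins are open. If $|m_k|\to\infty$, the same follows from \eqref{limit}, because attraction to an attracting fixed point persists under locally uniform perturbation. This is a contradiction.

\emph{Case 2: $w\notin E'\cup\ZZ$.} Choose a point $w'\notin E'\cup\ZZ$ as follows: a point of $\mathcal J$ if $m_k=0$, and $w'=\frac12$ otherwise. The complement of $E'\cup\ZZ$ is connected, so it contains the closure of a bounded domain $\Omega$ containing $w$ and $w'$. For large $k$, the domain $\Omega+m_k$ avoids $\Sigma$ and contains both $z_k$ and a Julia point $w'+m_k+o(1)$. The hyperbolic distance between these two points is bounded, contradicting Lemma \ref{far}.

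\emph{Case 3: $w\in\ZZ\setminus E'$.} Put $n_k=w+m_k$. There is $\delta>0$ such that, for large $k$, the punctured disk $\{0<|\zeta-n_k|<\delta\}$ avoids $\Sigma$. The circle through $z_k$ centered at $n_k$ has radius tending to $0$, so its hyperbolic length in $\CC\setminus\Sigma$ is bounded. By Lemma \ref{far}, for large $k$ the circle lies in the Fatou component of $z_k$. That component is simply connected, so it contains the integer $n_k$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Fix an integer $R$ as in Theorem \ref{exp}. Given $\mathsf M$, compute $T$ by Lemma \ref{code} and the function of the form \eqref{class} by Lemma \ref{interp}(iii). Its Newton map is linearly conjugate to $N$.

If $\mathsf M$ halts on every input, then there are no immortal integers. By Theorem \ref{exp}(ii), the Fatou set is the union of the basins of the roots. So there are no wandering domains, and the basins are dense because $\mathcal J$ has empty interior. Otherwise there is an immortal integer. By Theorem \ref{exp}(i) it lies in a wandering domain, which is an open set disjoint from all the basins. This proves the equivalence.

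The last assertion follows because neither the set of machines that halt on every input nor its complement is recursively enumerable.
\end{proof}

\end{document}
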